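# Extremal Densities of Linear Configurations in the Unit Square are Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm approximates the largest measure of a subset of the unit square avoiding finitely many given systems of linear equations. This remains true when the equations impose no relation on any pair of points, and when the algorithm need only distinguish a fixed positive density from an arbitrarily small one. For a single homogeneous system on the two-dimensional torus, an approximation algorithm would decide the existence of rational points on projective hypersurfaces.

**Contents.** 1. Introduction. 2. The structure of the argument. 3. Bracket structures. 4. Constructing solution-free sets. 5. Recovering the frequencies. 6. The unit square. 7. A single system on the torus.

## 1. Introduction

How large can a measurable set be if it contains no solution to a given linear equation? Even on the unit interval the answer can be intricate. Chung and Goldwasser [6] treated the equations $x+y=kz$ with $k\ge4$. For $x+y=3z$ the maximum is $77/177$, by work of Matolcsi and Ruzsa [15] and of Plagne and de Roton [16].

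Lower bounds in such problems come from examples, and a search through unions of small boxes eventually finds a nearly optimal one. It is natural to ask for an equally general source of upper bounds, since the two together would compute the extremal density to any accuracy. We show that in two dimensions there is none.

A *system* $\Phi$ is a finite list of equations $Mv=c$, with $M$ and $c$ integral, in the $2r$ coordinates of points $v_1,\dots,v_r\in\mathbb R^2$. We call $\Phi$ *non-degenerate* if $r\geq 2$ and any two of the points can be prescribed arbitrarily in a real solution. For a finite family $\mathcal F$ of systems, put
$$d(\mathcal F):=\sup\{\mu(A): A\subset[0,1]^2\text{ is measurable and contains no solution to any }\Phi\in\mathcal F\},$$
where $\mu$ is Lebesgue measure. The points of a solution need not be distinct. For non-degenerate systems, tolerating a null set of solutions would give the same supremum, since one may pass to the density points of $A$.

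**Theorem 1.1.** *There is an absolute constant $\delta>0$ such that the following holds for every $0<\eta<\delta$. No algorithm, given a finite family $\mathcal F$ of non-degenerate systems, distinguishes the case $d(\mathcal F)\ge\delta$ from the case $d(\mathcal F)\le\eta$.*

Nothing is required of the algorithm on the remaining inputs, not even termination.

Write $d_N(\mathcal F)$ for the largest measure of a solution-free union of closed cells of the $N\times N$ grid.

**Corollary 1.2.** *We have $d_N(\mathcal F)\to d(\mathcal F)$ for every $\mathcal F$. However, even for non-degenerate systems:*

1. *there is no computable function $N(\mathcal F)$ such that $d(\mathcal F)\ge\delta$ implies $d_{N(\mathcal F)}(\mathcal F)>\eta$;*
2. *there is no sequence of rational upper bounds for $d(\mathcal F)$, computable from $\mathcal F$, which always converges to $d(\mathcal F)$.*

The proof of Theorem 1.1 makes use of the constant terms $c$. Without them we obtain a reduction from a different Diophantine problem, but a single system then suffices. Let $\mathbb T:=\mathbb R/\mathbb Z$. For a homogeneous system $\Phi$, read modulo one, let $d_{\mathbb T}(\Phi)$ be the supremum of the measures of solution-free subsets of $\mathbb T^2$.

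**Theorem 1.3.** *Suppose that some algorithm approximates $d_{\mathbb T}(\Phi)$ to any prescribed accuracy, for every non-degenerate homogeneous system $\Phi$. Then it is decidable whether a homogeneous integer polynomial has a non-zero rational root.*

The latter decision problem is equivalent to Hilbert's tenth problem over $\mathbb Q$; see [14, Chapter 7].

The closest earlier results on these densities concern transference and removal. Following Croot [7], Candela and Sisask [3, 4] proved convergence of extremal densities in cyclic groups of prime order, identifying the limit for single equations with the density on the circle. Candela, Szegedy and Vena [5] proved a removal lemma in compact abelian groups. For sets avoiding distances, DeCorte, de Oliveira Filho and Vallentin [8] characterised the extremal density by convex optimisation.

On the negative side, Hatami and Norin [11] showed that exact inequalities between graph densities are undecidable, and Li [12] obtained an additive analogue. Graph inequalities can nevertheless be certified up to any positive error, by a theorem of Lovász and Szegedy [13]. Uncomputability that persists under approximation is known for problems on networks of bounded degree, through work of Bowen, Chapman, Lubotzky and Vidick [2]. We know of no earlier result of this kind for non-degenerate linear configurations.

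Our argument is outlined in §2. In brief, the unknowns of a Diophantine equation become Fourier frequencies of the set $A$. Linear equations between frequencies are easily enforced by forbidden configurations. The main point is that quadratic structure enforces multiplication as well.

We first deduce the corollary.

*Proof that Theorem 1.1 implies Corollary 1.2.* A measurable solution-free set contains compact subsets of nearly the same measure. As $\mathcal F$ is finite and its equations are closed conditions, a small neighbourhood of such a compact set is also solution-free. Hence $d_N(\mathcal F)\to d(\mathcal F)$. Each $d_N(\mathcal F)$ is computable by linear programming.

A function as in (1) would let us distinguish the two cases of Theorem 1.1 by computing $d_{N(\mathcal F)}(\mathcal F)$. A sequence as in (2), together with the numbers $d_N(\mathcal F)$, would approximate $d(\mathcal F)$ to any accuracy. ∎

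## 2. The structure of the argument

This section is only a sketch, and the proofs do not depend on it. Write $\|x\|$ for the distance from $x$ to the nearest integer.

Consider the equation $a_1a_2=a_3a_4$. It says that the vectors $\xi=(a_1,a_3)$ and $\xi'=(a_4,a_2)$ are parallel. When the $a_i$ are large, the pair $(\xi\cdot h,\xi'\cdot h)$ is typically close to equidistributed in $\mathbb T^2$ whether or not the equation holds. We therefore need a finer test.

On the Bohr set where $\xi\cdot h$ and $\xi'\cdot h$ are near zero, let $s(h)$ and $t(h)$ be their small real representatives. Put
$$\omega(h,k):=s(h)t(k)-t(h)s(k).$$
We ask for a locally additive map $\zeta$ from this Bohr set to $\mathbb Z^2$ satisfying
$$\zeta(h)\cdot k-\zeta(k)\cdot h\equiv\omega(h,k)\pmod 1.\tag{2.1}$$

If $\xi$ and $\xi'$ are parallel, then $\zeta(h)=s(h)\xi'-t(h)\xi$ is an integer vector and solves (2.1). If they are not parallel, then $\omega$ is non-zero on the connected component of the origin in the Bohr set. A locally additive integer-valued map vanishes on that component, so (2.1) has no solution.

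A solution of (2.1) gives a locally quadratic phase $\zeta(h)\cdot h$, and we take our solution-free set to be an approximate level set of this phase. Such phases are the bracket quadratics of the inverse theory for the $U^3$-norm. Differencing them to obtain a locally linear frequency map, and examining the symmetry of that map, are ideas of Gowers [9] and of Green and Tao [10]. Related obstructions for Heisenberg nilsystems appear in work of Ziegler [17].

For the converse, we forbid every finite configuration which is incompatible with this algebra. These configurations can be listed without knowing whether the Diophantine equation is soluble (§3). If dense sets avoid ever more of them, then an ultraproduct of these sets carries the algebra globally, although through maps which need not be measurable. In §5 we show that positive density forces the maps to come from integer frequencies, which then solve the equation.

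Thus an equation is insoluble precisely when some finite part of the list has small extremal density. An algorithm detecting small density would enumerate the insoluble Diophantine equations, which is impossible.

## 3. Bracket structures

A *presentation* $\mathcal E$ in unknowns $a_0,\dots,a_n$ consists of finitely many homogeneous linear equations with integer coefficients, together with $D$ *binomial* equations
$$a_ia_j=a_{i'}a_{j'}.\tag{3.1}$$
The definitions below refer to a fixed presentation.

Let $L$ be an abelian group, and let $\chi_0,\dots,\chi_n:L\to\mathbb T$ be homomorphisms. To each equation (3.1) we attach the homomorphisms on $L^2$ given by
$$\alpha(x,y):=\chi_i(x)+\chi_{i'}(y),\qquad \beta(x,y):=\chi_{j'}(x)+\chi_j(y),$$
and the set
$$B:=\{h\in L^2:\|\alpha(h)\|<1/10,\ \|\beta(h)\|<1/10\}.$$
For $h\in B$, let $s(h),t(h)\in(-1/10,1/10)$ represent $\alpha(h),\beta(h)$. For $h,k\in B$, put $\omega(h,k):=s(h)t(k)-t(h)s(k)$.

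**Definition 3.1 (Bracket structure).** Let $E\subset L^2$. A *bracket structure* on $(L,E)$ consists of homomorphisms $\chi_0,\dots,\chi_n:L\to\mathbb T$ and, for each binomial equation, a function $b:L^2\times L^2\to\mathbb T$, subject to the following conditions.

- **(B1)** The $\chi_i$ satisfy the linear equations of $\mathcal E$. Moreover $\|\chi_i(x)\|,\|\chi_i(y)\|\le1/200$ for all $i$ and all $(x,y)\in E-E$.
- **(B2)** For $h\in B$ the map $b(h,\cdot)$ is a homomorphism. If $h,h',h+h'\in B$, then $b(h+h',\cdot)=b(h,\cdot)+b(h',\cdot)$.
- **(B3)** For $h,k\in B$ we have $b(h,k)-b(k,h)=2\omega(h,k)$ in $\mathbb T$.
- **(B4)** If $v,v+h,v+k,v+h+k\in E$, then $\|b(h,k)\|\le1/10$.

No continuity or measurability is assumed. By (B1), both $\|\alpha\|$ and $\|\beta\|$ are at most $1/100$ on $E-E$.

The conditions are unchanged by translating $E$. Hence a structure on $(L,E)$ pulls back to $(L',E')$ along any homomorphism $L'\to L$ which sends $E'$ into a translate of $E$.

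Each instance of (B1)–(B4) involves finitely many values of the $\chi_i$ and $b$. It is a closed condition on those values, because membership of $B$ is an open condition, on which $s$ and $t$ are continuous. This gives the following lemma.

**Lemma 3.2 (Limits).** *Let $(L_\nu,E_\nu)$ be an increasing directed family with union $(L,E)$, each member of which carries a bracket structure. The pointwise limit of these structures, along any ultrafilter containing all tails of the directed set, is a bracket structure on $(L,E)$.*

Given a system $\Phi$ with matrix $M$, let $L_\Phi$ be the quotient of $\mathbb Z^{2r}$ by the lattice spanned by the rows of $M$. Write $e_1,\dots,e_{2r}$ for its standard generators, and put
$$E_\Phi:=\{(e_{2j-1},e_{2j}):1\le j\le r\}.$$
Since $c$ is integral, every solution of $\Phi$ determines a homomorphism $L_\Phi\to\mathbb T$.

**Definition 3.3 (Admissibility).** A system $\Phi$ is *square-admissible* if there are a solution $u\in[0,1]^{2r}$ and a bracket structure on $(L_\Phi,E_\Phi)$ such that $\chi_0(e_l)=u_l\bmod1$ for all $l$.

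A homogeneous system $\Phi$ is *torus-admissible* if there is a bracket structure on $(L_\Phi,E_\Phi)$ such that
$$\max_i\|\chi_i(x)\|\ge1/4\qquad\text{for all }(x,y)\in E_\Phi.\tag{3.2}$$

**Lemma 3.4.** *Given $\mathcal E$, one can recursively enumerate the systems which are not square-admissible, and the homogeneous systems which are not torus-admissible.*

*Proof.* Admissibility asks for a point of a compact product space satisfying a countable, effectively given list of closed conditions. If no such point exists, then some finite part of the list is already inconsistent.

Represent $\mathbb T$ by $[0,1)$. The consistency of a finite part is then a first-order statement about the real field, so it is decidable by Tarski's theorem. We search over all systems and all finite parts of their lists. ∎

We shall obtain non-degenerate systems by the following construction. Replace each point $v_j$ of $\Phi$ by seven points
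$$v_j+\epsilon_1h_{j,1}+\epsilon_2h_{j,2}+\epsilon_3h_{j,3}\qquad(\epsilon\in\{0,1\}^3\setminus\{0\}),\tag{3.3}$$
where the $h_{j,l}$ are unconstrained. Let $\Phi^\square$ be the system stating that its $7r$ points have this form, with $(v_1,\dots,v_r)$ a solution of $\Phi$. The $v_j$ and $h_{j,l}$ are integer combinations of the points (3.3), so this is a system in our sense. It is homogeneous if $\Phi$ is.

Distinct non-zero vectors in $\{0,1\}^3$ are linearly independent. Therefore $\Phi^\square$ is non-degenerate whenever $\Phi$ has a real solution. Taking every $h_{j,l}=0$ shows that a set containing a solution to $\Phi$ also contains a solution to $\Phi^\square$.

## 4. Constructing solution-free sets

Set
$$\theta:=10^{-4},\qquad\delta(\mathcal E):=\theta^{2n+2+D}/25.$$
The latter does not depend on the linear equations in $\mathcal E$.

**Proposition 4.1.**

1. *If $\mathcal E$ has an integer solution with $a_0=1$, then some $A\subset[0,1]^2$ of measure at least $\delta(\mathcal E)$ avoids $\Phi^\square$ for every $\Phi$ which is not square-admissible.*
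2. *If $\mathcal E$ has a non-zero integer solution, then some $A\subset\mathbb T^2$ of measure at least $\delta(\mathcal E)$ avoids $\Phi^\square$ for every homogeneous $\Phi$ which is not torus-admissible.*

*Proof.* Take $L=\mathbb T$ and $\chi_i(x)=a_ix$. For a binomial equation (3.1), the vectors $\xi=(a_i,a_{i'})$ and $\xi'=(a_{j'},a_j)$ are linearly dependent. We have $\alpha(h)=\xi\cdot h$ and $\beta(h)=\xi'\cdot h$.

Lift $h\in B$ to $\tilde h\in\mathbb R^2$, and write
$$\xi\cdot\tilde h=m+s(h),\qquad\xi'\cdot\tilde h=m'+t(h)\qquad(m,m'\in\mathbb Z).$$
Linear dependence gives $(\xi\cdot\tilde h)\xi'=(\xi'\cdot\tilde h)\xi$, whence
$$s(h)\xi'-t(h)\xi=m'\xi-m\xi'\in\mathbb Z^2.$$
We may therefore define
$$b_0(h,k):=\bigl(s(h)\xi'-t(h)\xi\bigr)\cdot k\qquad(h\in B,\ k\in\mathbb T^2).$$
This satisfies (B2). For $h,k\in B$ we have, modulo one,
$$b_0(h,k)=m's(k)-m\,t(k),\qquad b_0(k,h)=s(k)\bigl(m'+t(h)\bigr)-t(k)\bigl(m+s(h)\bigr).$$
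Subtracting gives
$$b_0(h,k)-b_0(k,h)=\omega(h,k).\tag{4.1}$$
Thus $b:=2b_0$, extended by zero for $h\notin B$, satisfies (B2) and (B3).

In case (1), start from the region $[2/5,3/5]^2$. In case (2), choose $i$ with $a_i\ne0$ and start from the region $\{(x,y):\|a_ix\|\ge1/3\}$. Each region has measure at least $1/25$. Partition $\mathbb T$ into arcs of length $\theta$. By the pigeonhole principle, there is a subset $C$ of the region, of measure at least $\theta^{2n+2}/25$, on which each $\chi_i(x)$ and each $\chi_i(y)$ stays in a single arc.

Fix $v_0=(x_0,y_0)\in C$. For each binomial equation, put
$$q(v):=b_0(v-v_0,v-v_0)\qquad(v\in v_0+B).$$
Pigeonholing again gives $A\subset C$, of measure at least $\delta(\mathcal E)$, on which each of these $D$ functions $q$ lies within $\theta$ of a constant $c_q$.

Let $A^+$ be the set of $v=(x,y)$ satisfying
$$\|\chi_i(x-x_0)\|,\ \|\chi_i(y-y_0)\|\le7\theta\qquad(0\le i\le n)\tag{4.2}$$
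and $\|q(v)-c_q\|\le7\theta$ for each $q$. If all four vertices of a parallelogram satisfy (4.2), then local additivity yields
$$q(v+h+k)-q(v+h)-q(v+k)+q(v)=b_0(h,k)+b_0(k,h).\tag{4.3}$$
For a parallelogram in $A^+$, equations (4.1) and (4.3) give
$$\|b(h,k)\|\le28\theta+2(28\theta)^2<1/10.$$
Also $14\theta<1/200$. We have thus constructed a bracket structure on $(\mathbb T,A^+)$.

Suppose that seven points of the form (3.3) lie in $A$. The missing vertex $v_j$ is the sum of two of them minus a third, so it satisfies (4.2). By (4.3), the alternating sum of $q$ over all eight vertices vanishes. Hence $\|q(v_j)-c_q\|\le7\theta$, and so $v_j\in A^+$.

A solution of $\Phi^\square$ in $A$ therefore gives a solution $(v_1,\dots,v_r)$ of $\Phi$ in $A^+$. Pull our structure back along the corresponding homomorphism $L_\Phi\to\mathbb T$. In case (1), each $v_j$ lies in $[1/5,4/5]^2$ and $\chi_0(x)=x$, so $\Phi$ is square-admissible. In case (2), condition (3.2) holds because $1/3-7\theta>1/4$, so $\Phi$ is torus-admissible. ∎

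## 5. Recovering the frequencies

In this section we work in an ultrapower with respect to an arbitrary ultrafilter. Write $F={}^*\mathbb T$ and $G=F^2$. An *internal* set or function is an ultraproduct of ordinary ones. Those whose measure we take will be ultraproducts of Borel ones. Ordinary statements transfer to internal objects by Łoś's theorem.

For $\xi\in{}^*\mathbb Z^2$, define a homomorphism $[\xi]:G\to\mathbb T$ by
$$[\xi](v):=\operatorname{st}(\xi\cdot v),$$
where $\operatorname{st}$ is the standard part. A non-zero character of $\mathbb T^2$ takes the value $1/2$, so the additive map $\xi\mapsto[\xi]$ is injective.

The next lemma is an automatic continuity statement, based on Bogolyubov's argument.

**Lemma 5.1 (A bounded list of frequencies).** *Let $\kappa>0$. To each Borel set $S\subset\mathbb T^2$ of measure at least $\kappa$ one can assign a set $\Lambda(S)\subset\mathbb Z^2$, of size at most $C(\kappa)$, with the following property. If $S\subset G$ is internal of measure at least $\kappa$, and $\gamma:G\to\mathbb T$ is any homomorphism with $\|\gamma\|\le1/10$ on $S-S$, then $\gamma=[\xi]$ for some $\xi\in\Lambda(S)$.*

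*Proof.* Let $\xi_1,\dots,\xi_m$ be the frequencies at which $|\widehat{1_S}|^2\ge\kappa^3/2$. By Parseval's identity, $m\le2\kappa^{-3}$. If $\|\xi_l\cdot v\|\le1/4$ for all $l$, then
$$1_S*1_S*1_{-S}*1_{-S}(v)=\sum_\xi|\widehat{1_S}(\xi)|^4\cos(2\pi\xi\cdot v)\ge\mu(S)^4-\tfrac12\kappa^3\mu(S)>0.$$
Hence $v\in2S-2S$. This transfers to internal $S$, and gives $\|\gamma(v)\|\le1/5$ for every such $v$.

Let $Z\subset\mathbb T^m\times\mathbb T$ be the closure of the image of $([\xi_1],\dots,[\xi_m],\gamma)$. It is a compact group, which we equip with its Haar probability measure. If $(z,z')\in Z$ and $\|z\|_\infty<1/4$, then $\|z'\|\le1/5$.

Fix a continuous function $w:\mathbb T^m\to[0,1]$ which equals one when $\|z\|_\infty\le1/10$ and vanishes when $\|z\|_\infty\ge1/5$. By the pigeonhole principle and translation invariance, the part of $Z$ on which $\|z\|_\infty\le1/10$ has measure at least $10^{-m}$. Therefore
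$$\operatorname{Re}\int_Z w(z)e^{-2\pi iz'}\ge10^{-m}\cos(2\pi/5).$$

Approximate $w$ uniformly to within $10^{-m-1}$ by a trigonometric polynomial, whose degree $K$ depends only on $m$. Some $u\in\mathbb Z^m$ with $|u|_\infty\le K$ then satisfies $\int_Ze^{2\pi i(u\cdot z-z')}\ne0$. A character with non-zero integral is trivial, so $\gamma=[\sum_lu_l\xi_l]$. We take $\Lambda(S)$ to consist of all these bounded combinations. ∎

**Proposition 5.2 (Rigidity).** *Let $\eta>0$ be real, and let $A\subset G$ be internal of measure at least $\eta$. For any bracket structure on $(F,A)$ there is a solution $(a_0,\dots,a_n)\in{}^*\mathbb Z^{n+1}$ of $\mathcal E$ such that $\chi_i(x)=\operatorname{st}(a_ix)$ for all $i$ and $x$.*

*Proof.* By (B1), Lemma 5.1 applies to $(x,y)\mapsto\chi_i(x)$. This homomorphism vanishes on $\{0\}\times F$, so it equals $[(a_i,0)]$ for some $a_i\in{}^*\mathbb Z$. By injectivity, the $a_i$ satisfy the linear equations of $\mathcal E$.

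Fix a binomial equation (3.1). Then $\alpha=[\xi]$ and $\beta=[\xi']$, where $\xi=(a_i,a_{i'})$ and $\xi'=(a_{j'},a_j)$. We must prove that these vectors are linearly dependent over ${}^*\mathbb R$. Define an internal function $\tilde\omega$ by the formula for $\omega$, using the representatives of $\xi\cdot h$ and $\xi'\cdot h$ in ${}^*[-1/2,1/2)$. On $B\times B$ we have $\omega=\operatorname{st}\tilde\omega$.

**Step 1: frequencies for popular differences.** Put $\kappa=\eta^2/2$, and let
$$S_h:=A\cap(A-h),\qquad H:=\{h:\mu(S_h)\ge\kappa\}.$$
The average of $\mu(S_h)$ is at least $\eta^2$, so $\mu(H)\ge\kappa$. Also $H\subset A-A\subset B$.

For $h\in H$, condition (B4) gives $\|b(h,\cdot)\|\le1/10$ on $S_h-S_h$. By Lemma 5.1,
$$b(h,\cdot)=[\zeta(h)]\quad\text{for a unique }\zeta(h)\in\Lambda(S_h).$$
The lists $\Lambda(S_h)$ depend internally on $h$. They also do so measurably, since each Fourier coefficient of $1_{S_h}$ is continuous in $h$. We do not yet know that the selection $\zeta$ is internal.

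**Step 2: making the selection internal.** Let $C=C(\kappa)$ and $\tau=\kappa/(4C^2)$. Call $(h,k)\in H\times G$ *bad* if $\|(\zeta'-\zeta'')\cdot k\|\le\tau$ for some distinct $\zeta',\zeta''\in\Lambda(S_h)$. For each $h$, the bad $k$ have measure at most $2\tau C^2=\kappa/2$.

By Fubini's theorem there is $k_0\in H$ for which
$$H':=\{h\in H:(h,k_0)\text{ is not bad}\}$$
has measure at least $\kappa/2$. For $h\in H'$, condition (B3) shows that $\zeta(h)$ is the unique $\zeta'\in\Lambda(S_h)$ satisfying
$$\|\zeta'\cdot k_0-\zeta(k_0)\cdot h-2\tilde\omega(h,k_0)\|<\tau/2.$$
This is an internal description with the fixed parameters $k_0$ and $\zeta(k_0)$. Thus $\zeta|_{H'}$ is internal and measurable.

**Step 3: extending $\zeta$ to $B$.** Fix $g\in B$. For $k\in H'$, condition (B3) gives
$$b(g,k)=\operatorname{st}\bigl(\zeta(k)\cdot g+2\tilde\omega(g,k)\bigr).$$
The expression in parentheses is an internal measurable function of $k$. It lies in one arc of length $1/10$ on an internal set $S\subset H'$ of measure at least $\kappa/20$. Hence $\|b(g,\cdot)\|\le1/10$ on $S-S$.

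Lemma 5.1 now gives $b(g,\cdot)=[\zeta(g)]$ for a unique $\zeta(g)\in{}^*\mathbb Z^2$. By (B2),
$$\zeta(g+g')=\zeta(g)+\zeta(g')\qquad(g,g',g+g'\in B).\tag{5.1}$$

**Step 4: the determinant vanishes.** Suppose that $\xi$ and $\xi'$ are linearly independent. Let $w_1,w_2\in{}^*\mathbb R^2$ be the dual basis, and let $Q\subset B$ be the image in $G$ of
$$\{t_1w_1+t_2w_2:t_1,t_2\in{}^*[0,1/50]\}.$$
Choose a maximal set $X\subset Q$ for which the translates $g+H'$, with $g\in X$, are disjoint. Then $X$ is finite, of size at most $2/\kappa$.

By maximality, every $h\in Q$ satisfies $h+h_2=g+h_1$ for some $g\in X$ and $h_1,h_2\in H'$. Any such sum lies in $B$, since $1/50+1/100<1/10$. For every representation of this kind, (5.1) gives
$$\zeta(h)=\zeta(g)+\zeta(h_1)-\zeta(h_2).$$
As $X$ is finite and $\zeta|_{H'}$ is internal, it follows that $\zeta|_Q$ is internal.

We may now apply internal induction to (5.1). For $l=1,2$ and every positive $N\in{}^*\mathbb Z$, it yields
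$$\zeta(w_l/50)=N\,\zeta\bigl(w_l/(50N)\bigr).$$
A vector in ${}^*\mathbb Z^2$ divisible by every such $N$ is zero. Taking $h=w_1/50$ and $k=w_2/50$ in (B3), we obtain $0=2/2500$ in $\mathbb T$, a contradiction. Hence $a_ia_j=a_{i'}a_{j'}$. ∎

## 6. The unit square

We need one elementary fact about difference sets.

**Lemma 6.1.** *Let $A\subset\mathbb T^2$ have measure at least $\eta$, and put $R=\lceil1/\eta\rceil!$. Every element of $\mathbb T^2$ is a sum of $R$ elements of $A-A$.*

*Proof.* Write the element as $Rw$. The translates $A+jw$ with $0\le j\le\lceil1/\eta\rceil$ cannot be pairwise disjoint. Thus $jw\in A-A$ for some $1\le j\le\lceil1/\eta\rceil$. Use $R/j$ copies of $jw$, and take the remaining summands to be zero. ∎

Call a system *excluded* if it has a real solution but is not square-admissible.

**Proposition 6.2.** *Suppose that $\mathcal E$ has no integer solution with $a_0=1$. For every $\eta>0$ there is a finite family $\mathcal F$ of excluded systems with $d(\mathcal F)\le\eta$.*

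*Proof.* Suppose not. Enumerate the excluded systems, and choose Borel sets $A_m\subset[0,1)^2$ of measure at least $\eta$ which avoid the first $m$ of them. Let $A$ be a non-principal ultraproduct of the $A_m$. We view $A$ both in ${}^*[0,1)^2$ and in $F^2$, where $F={}^*\mathbb T$.

Let $E\subset A$ be finite, with coordinate vector $v\in{}^*[0,1)^{2r}$. Choose a matrix $M$ whose rows generate the lattice
$$\{z\in\mathbb Z^{2r}:z\cdot v\in\mathbb Z\},$$
and put $c=Mv$. The resulting system $\Phi$ has a solution in infinitely many $A_m$. It is therefore not excluded, and so is square-admissible.

By the choice of $M$, the group $L_\Phi$ is identified with the subgroup $L_E\subset F$ generated by the coordinates of $E$. Hence $(L_E,E)$ carries a bracket structure. The real solution $u$ supplied by admissibility satisfies every integer affine relation satisfied by $v$. It thus defines a homomorphism $\lambda_E$ into $\mathbb R$ from the subgroup of ${}^*\mathbb R$ generated by $1$ and the coordinates of $E$. This homomorphism fixes $1$, sends those coordinates into $[0,1]$, and agrees with $\chi_0$ modulo one.

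By Lemma 6.1, the groups $L_E$ exhaust $F$. Lemma 3.2 gives a bracket structure on $(F,A)$. Along the same ultrafilter, the $\lambda_E$ converge pointwise to a homomorphism $\lambda$ with the same three properties.

Every $x\in{}^*[0,1]$ is a sum of $R$ differences of coordinates of points in $A$, plus an integer of magnitude at most $R+1$. Hence $\lambda(x)$ is defined and $|\lambda(x)|\le2R+1$. Applying this bound to the fractional part of $Nx$ gives
$$|N\lambda(x)-\lfloor Nx\rfloor|\le2R+1\qquad(N\in\mathbb N).$$
Letting $N\to\infty$ shows that $\lambda(x)=\operatorname{st}x$. Thus $\chi_0(x)=\operatorname{st}x$ on $F$.

Proposition 5.2 now supplies a solution of $\mathcal E$ in ${}^*\mathbb Z$ with $a_0=1$. By Łoś's theorem there is such a solution in $\mathbb Z$, contrary to hypothesis. ∎

*Proof of Theorem 1.1.* By the theorem of Davis, Putnam, Robinson and Matiyasevich [14], there is an integer polynomial $P(m,x_1,\dots,x_l)$ such that
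$$W:=\{m\in\mathbb N:P(m,x)=0\text{ for some }x\in\mathbb Z^l\}$$
is undecidable. Since $W$ is recursively enumerable, its complement is not.

Fix a computation of $P$ by additions, subtractions and multiplications. Introduce an unknown for each input and each intermediate result, with $a_0$ representing $1$. Additions and subtractions give linear equations, and multiplications give equations $a_ia_j=a_{i'}a_0$. Add the equation $a_1=ma_0$ for the input $m$, and set the output equal to zero.

This produces a presentation $\mathcal E_m$ which has an integer solution with $a_0=1$ exactly when $m\in W$. The numbers $n$ and $D$ do not depend on $m$, so $\delta:=\delta(\mathcal E_m)$ is an absolute constant.

Suppose that an algorithm as in the theorem exists. Given $m$, use Lemma 3.4 to enumerate the finite families $\mathcal F$ of systems excluded for $\mathcal E_m$. Run the algorithm in parallel on the families
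$$\mathcal F^\square:=\{\Phi^\square:\Phi\in\mathcal F\},$$
all of whose members are non-degenerate. Stop if one run reports small density.

If $m\in W$, Proposition 4.1 gives $d(\mathcal F^\square)\ge\delta$ for every $\mathcal F$, so we never stop. If $m\notin W$, Proposition 6.2 gives a family with $d(\mathcal F^\square)\le d(\mathcal F)\le\eta$, so we do stop. The complement of $W$ is therefore recursively enumerable, a contradiction. ∎

## 7. A single system on the torus

To obtain one system in place of a family, we work with the product of all dense sets. A finite configuration in the product occurs in every factor. Proposition 5.2 does not apply to the product itself, so we extract an ultraproduct on which one of the $\chi_i$ remains non-zero. This step is akin to Łoś's treatment of homomorphisms on direct products, and to the bounded-arity arguments for polymorphisms in [1].

**Proposition 7.1.** *Suppose that $\mathcal E$ has no non-zero integer solution. For every $0<\eta<1$ there is a homogeneous system $\Phi$ which is not torus-admissible and satisfies $d_{\mathbb T}(\Phi)\le\eta$.*

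*Proof.* Let $(A_\nu)_{\nu\in\mathcal I}$ list all Borel subsets of $\mathbb T^2$ of measure at least $\eta$. Put
$$L:=\mathbb T^{\mathcal I},\qquad\mathbf A:=\prod_\nu A_\nu\subset L^2,\qquad\mathbf D:=\mathbf A-\mathbf A.$$
For a finite set $E\subset\mathbf A$, generators of the lattice of integer relations among its coordinates form a homogeneous system $\Phi_E$. This system has a solution in every $A_\nu$, so $d_{\mathbb T}(\Phi_E)\le\eta$.

Suppose, for a contradiction, that every $\Phi_E$ is torus-admissible. By Lemma 6.1, each element of $L^2$ is a sum of $R$ elements of $\mathbf D$. In particular, the coordinates of points in $\mathbf A$ generate $L$. Lemma 3.2 therefore gives a bracket structure on $(L,\mathbf A)$. Condition (3.2) passes to the limit, so some $\chi_i$ is non-zero.

Put $\gamma(x,y)=\chi_i(x)$. For $I\subset\mathcal I$ write $\gamma_I(v)=\gamma(1_Iv)$, where $1_Iv$ agrees with $v$ on $I$ and vanishes elsewhere. Call $I$ *active* if $\gamma_I\ne0$. Inactive sets are closed under subsets and finite unions.

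**Claim.** *There is a finite bound on the number of pairwise disjoint active sets.*

Every non-trivial subgroup of $\mathbb T$ has an element of norm at least $1/3$. If $I$ is active, we may thus choose $v$ with $\|\gamma(1_Iv)\|\ge1/3$. Write $v$ as a sum of $R$ elements of $\mathbf D$, and note that $1_I\mathbf D\subset\mathbf D$. We obtain $h\in\mathbf D$, supported on $I$, with $\|\gamma(h)\|\ge1/(3R)$. After changing the sign of $h$ if necessary, (B1) shows that $\gamma(h)$ is represented in $[1/(3R),1/200]$.

Make such a choice for each of $K$ disjoint active sets. Every partial sum of the chosen elements lies in $\mathbf D$. By (B1), their small real representatives add without wrapping around the circle. Hence $K/(3R)\le1/200$, proving the claim.

It follows that some active set $I_0$ cannot be split into two active sets. Then
$$\mathcal U:=\{I\subset\mathcal I:I\cap I_0\text{ is active}\}$$
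is an ultrafilter, and $\gamma_I=\gamma_{I_0}$ whenever $I\in\mathcal U$ and $I\subset I_0$.

Let $\pi:L\to F$ be the quotient map onto the corresponding ultrapower of $\mathbb T$, and let $A\subset F^2$ be the ultraproduct of the $A_\nu$. The kernel of $\pi$ is divisible, so $\pi$ has an additive section $\sigma$. Since $\gamma_{I_0}$ is non-zero and vanishes on $(\ker\pi)^2$, we have $\gamma_{I_0}\circ\sigma\ne0$.

For $I\in\mathcal U$ with $I\subset I_0$, define
$$E_I:=\{v\in F^2:\sigma(v)_\nu\in A_\nu\text{ for all }\nu\in I\}.$$
As $I$ decreases, these sets increase with union $A$. Fix $v_0\in\mathbf A$. For $v\in E_I$ we have
$$1_I\sigma(v)+1_{\mathcal I\setminus I}v_0\in\mathbf A.$$
We may therefore pull our structure back to $(F,E_I)$ along $1_I\sigma$.

Lemma 3.2 gives a limiting structure on $(F,A)$. In each of the pulled-back structures, and hence in the limit, the map $(x,y)\mapsto\chi_i(x)$ equals $\gamma_{I_0}\circ\sigma$ and so is non-zero. By Proposition 5.2, $\mathcal E$ has a non-zero solution in ${}^*\mathbb Z$, and therefore in $\mathbb Z$. This is the required contradiction. ∎

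*Proof of Theorem 1.3.* Let $P$ be a homogeneous integer polynomial of positive degree. Introduce an unknown $a_m$ for every monomial $m$ of that degree. Impose
$$a_{m_1}a_{m_2}=a_{m_3}a_{m_4}\qquad\text{whenever }m_1m_2=m_3m_4,$$
together with the linear equation whose coefficients are those of $P$. The binomial equations define the Veronese variety, which is isomorphic over $\mathbb Q$ to projective space. The resulting presentation $\mathcal E$ therefore has a non-zero integer solution exactly when $P$ has a non-zero rational root.

Run two searches in parallel. The first looks for such a root. The second enumerates the homogeneous systems $\Phi$ which are not torus-admissible, and approximates $d_{\mathbb T}(\Phi^\square)$ to within $\delta(\mathcal E)/4$. It stops on finding an approximation at most $\delta(\mathcal E)/2$.

If a root exists, then the first search stops, while the second never does, by Proposition 4.1. If no root exists, Proposition 7.1 supplies a system in the enumeration with
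$$d_{\mathbb T}(\Phi^\square)\le d_{\mathbb T}(\Phi)\le\delta(\mathcal E)/4,$$
so the second search stops. This decides whether a root exists. ∎

## References

1. P. Austrin, V. Guruswami and J. Håstad, *$(2+\varepsilon)$-Sat is NP-hard*, SIAM J. Comput. 46 (2017).
2. L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, *The Aldous–Lyons conjecture I: subgroup tests*; L. Bowen, M. Chapman and T. Vidick, *The Aldous–Lyons conjecture II: undecidability*, preprints.
3. P. Candela and O. Sisask, *On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime*, Acta Math. Hungar. 132 (2011).
4. P. Candela and O. Sisask, *Convergence results for systems of linear forms on cyclic groups and periodic nilsequences*, SIAM J. Discrete Math. 28 (2014).
5. P. Candela, B. Szegedy and L. Vena, *On linear configurations in subsets of compact abelian groups, and invariant measurable hypergraphs*, Ann. Comb. 20 (2016).
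6. F. R. K. Chung and J. L. Goldwasser, *Maximum subsets of $(0,1]$ with no solutions to $x+y=kz$*, Electron. J. Combin. 3 (1996).
7. E. Croot, *The minimal number of three-term arithmetic progressions modulo a prime converges to a limit*, Canad. Math. Bull. 51 (2008).
8. E. DeCorte, F. M. de Oliveira Filho and F. Vallentin, *Complete positivity and distance-avoiding sets*, Math. Program. 191 (2022).
9. W. T. Gowers, *A new proof of Szemerédi's theorem for arithmetic progressions of length four*, Geom. Funct. Anal. 8 (1998).
10. B. Green and T. Tao, *An inverse theorem for the Gowers $U^3(G)$ norm*, Proc. Edinb. Math. Soc. 51 (2008).
11. H. Hatami and S. Norin, *Undecidability of linear inequalities in graph homomorphism densities*, J. Amer. Math. Soc. 24 (2011).
12. Y. Li, *Undecidability of polynomial inequalities in subset densities and additive energies*, preprint (2025).
13. L. Lovász and B. Szegedy, *Random graphons and a weak Positivstellensatz for graphs*, J. Graph Theory 70 (2012).
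14. Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
15. M. Matolcsi and I. Z. Ruzsa, *Sets with no solutions to $x+y=3z$*, European J. Combin. 34 (2013).
16. A. Plagne and A. de Roton, *Maximal sets with no solution to $x+y=3z$*, Combinatorica 36 (2016).
17. T. Ziegler, *Box factors along frames of subgroups, and an inverse theorem for three dependent directions*, arXiv:2612.22494.
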